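\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\cO}{\mathcal O}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fS}{\mathfrak S}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ttau}{\tilde\tau}
\newcommand{\htau}{\hat\tau}
\newcommand{\bde}{\bar\delta}
\newcommand{\bep}{\bar\epsilon}
\newcommand{\tl}{\trianglelefteq}
\DeclareMathOperator{\Hom}{Hom}
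\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\slope}{sl}

\begin{document}
\title{Changing stability conditions in abelian categories\\ by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Joyce's wall-crossing formula writes the stack of $\ttau$-semistable objects of an abelian category as a signed sum of Hall products of stacks of $\tau$-semistable objects. The known proofs invert one Harder--Narasimhan relation and compose the inverse with another. We use a single double count: the sum does not depend on $\tau$, and for $\tau=\ttau$ it has one term. The only combinatorial input is a short consequence of the seesaw inequality.

The proof covers weak stability conditions, infinite sums, configurations and ground fields of any characteristic. We also make explicit a hypothesis omitted from the original statement, and correct its claim about convergence of the logarithmic form of the formula.
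\end{abstract}

\section{Introduction}

Let $\A$ be an abelian category with weak stability conditions $\tau,\ttau$, both dominated by a third, $\htau$. Write $\bde^\al(\tau)$ for the class of the $\tau$-semistable objects of class $\al$ in the motivic Hall algebra. The main theorem of Joyce \cite[Th.~5.2]{J4} is the {\it transformation law}
\begin{equation}
\bde^\al(\ttau)=\sum_{\ka_1+\cdots+\ka_n=\al}S(\ka,\tau,\ttau)\,
\bde^{\ka_1}(\tau)*\cdots*\bde^{\ka_n}(\tau),
\label{intro}
\end{equation}
with explicit coefficients $S\in\{0,\pm1\}$, together with its convergence and its versions for configurations, for logarithms and for constructible functions.

Joyce passes from $\tau$ to $\htau$ by Harder--Narasimhan filtrations, inverts the corresponding relation for $\ttau$, and composes the two. He needs a composition law for $S$ \cite[Th.~4.5]{J4}, which occupies \cite[\S4.3--\S4.4]{J4}, and a theorem on the support of $S$ \cite[Th.~4.6]{J4}. Bu \cite[\S5.3]{Bu} follows the same plan. For slopes on quivers the inversion is due to Reineke \cite[Th.~5.1]{Re}, after Zagier \cite{Za} and Laumon and Rapoport \cite{LR}.

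The shortest treatment we know, and the closest to ours, is by Mozgovoy \cite[\S2.4]{Mo}. He computes first the inverse and then the composite, each by a sum over subsets, and the inverse also requires a case analysis. He assumes that every class has finitely many decompositions, so there is no $\htau$ and no question of convergence, and $\A=\coh(P)$ is excluded when $\dim P>0$. To reach Joyce's theorem by this route one must add the support theorem and the convergence arguments of \cite[\S5.3--\S5.4]{J4}.

Our proof neither inverts nor composes. Count with signs the filtrations whose factors are $\htau$-semistable of one value and whose steps all $\ttau$-destabilize. Sorting them by their $\tau$-Harder--Narasimhan refinements gives the right side of \eqref{intro}. The count does not mention $\tau$, so {\it we may evaluate it by taking} $\tau=\ttau$, and this gives the left side.

There is thus one rearrangement of an infinite sum, and justifying it also proves the local finiteness which the theorem asserts. There is one combinatorial fact, Theorem \ref{level}. It could be deduced from \cite[Th.~4.6]{J4}, but we prove it directly in a few lines, and it takes the place of the support theorem, the composition law and Mozgovoy's case analysis. The sum over subsets \eqref{expand} is taken from \cite{Mo}, and has an ancestor in \cite[\S4.3]{J4}. The signed count is the expression in Reineke's formula.

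Two clauses of \cite[Th.~5.2]{J4} are false as printed, and we prove them in corrected form. First, $\tau$ must have Harder--Narasimhan filtrations, of finitely many types in each bounded family. Joyce's proof uses this, and his conclusion implies it. Second, if $\ttau$ is only a weak stability condition then the logarithmic form of \eqref{intro} can diverge. We show that it always holds as an iterated sum, and that it converges under conditions which cover every application in \cite{J4}.

Section \ref{s2} recalls the framework and \S\ref{s3} treats the coefficients. Section \ref{s4} states and proves the theorem, the double count being \S\ref{s43}. It also gives a short proof of the Lie property \cite[Th.~5.4]{J4}. Section \ref{s5} discusses the hypotheses and gives the counterexamples. No result proved in \cite{J4} is used.

\section{Background material}
\label{s2}

\subsection{Moduli stacks and stack functions}

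Let $\K$ be an algebraically closed field and $\A$ a noetherian $\K$-linear abelian category. Fix a quotient $K(\A)$ of its Grothendieck group in which nonzero objects have nonzero classes. These classes form a semigroup $C(\A)$. A {\it word\/} is a sequence $\ka=(\ka_1,\ldots,\ka_n)$ in $C(\A)$ with $n\ge1$, and $|\ka|$ is the sum of its letters. A filtration $0=A_0\subset\cdots\subset A_n=X$ has {\it type} $\ka$ if $[A_i/A_{i-1}]=\ka_i$ for all $i$.

We work under \cite[Assumption 3.5]{J4} and the conventions of that paper. These are the features we need; see \cite[\S7 \& Th.~8.4]{J1}.

\begin{ass}
\label{ass}
(i) Families of objects over a $\K$-scheme form an exact category, compatibly with pullback. Their moduli stack $\fM=\coprod_\al\fM^\al$ is algebraic and locally of finite type. Its stabilizers $\Aut(X)$ are affine algebraic groups, and in particular are reduced.

(ii) Filtrations of type $\ka$ form an algebraic stack $\fM(\ka)$. The total object and the factors give finite type morphisms $p:\fM(\ka)\to\fM$ and $q:\fM(\ka)\to\prod_i\fM^{\ka_i}$, with $p$ representable.
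\end{ass}

A {\it stack function} on a finite type stack $\fG$ is a $\Q$-linear combination of representable finite type morphisms to $\fG$, modulo cutting the source along closed substacks \cite[\S3]{JM}. On stacks such as $\fM$ we allow locally finite combinations, which are equal if they agree on each finite type substack. A locally constructible set $Z$ of $\K$-points has a class $\bde_Z$. A sum of stack functions {\it converges} if only finitely many terms are nonzero on each finite type substack.

For $f_i$ supported on $\fM^{\ka_i}$, the {\it Hall product\/} is $f_1*\cdots*f_n=p_*q^*(f_1\otimes\cdots\otimes f_n)$. It is associative \cite[Th.~5.2]{J2}. When $\operatorname{char}\K=0$ there is a linear map $\pi^{\rm stk}$ to locally constructible functions, which takes $\bde_Z$ to the characteristic function of $Z$ and commutes with pullback, representable pushforward and $*$; see \cite[\S3]{JM} and \cite[Th.~5.2]{J2}.

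\begin{rem}
\label{factors}
Fix a word $\la$ and a constructible set $Z\subseteq\fM(\K)$. As $p$ is of finite type, all factors of type $\la$ filtrations of objects of $Z$ lie in one constructible set $Z_\la$. So a product of convergent sums supported on $\fM^{\la_1},\ldots,\fM^{\la_m}$ can be multiplied out, and the result converges.
\end{rem}

More generally, a finite poset $(K,\tl)$ and a map $\mu:K\to C(\A)$ define a stack $\fM(K,\tl,\mu)$ of {\it configurations}, with a finite type morphism $q$ to $\prod_k\fM^{\mu(k)}$ \cite{J1}. Given words $\ka^k$ with $|\ka^k|=\mu(k)$, form $(I,\preceq,\ka)$ by replacing each $k\in K$ with a chain labelled by $\ka^k$. By \cite[Th.~7.10]{J1}, used once for each $k$,
\begin{equation}
\fM(I,\preceq,\ka)\cong\fM(K,\tl,\mu)\times_{\prod_k\fM^{\mu(k)}}\textstyle\prod_k\fM(\ka^k).
\label{cart}
\end{equation}
We write $Q$ for the projection to $\fM(K,\tl,\mu)$.

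\subsection{Weak stability conditions}
\label{s22}

\begin{dfn}
A {\it weak stability condition} is a map $\si$ from $C(\A)$ to a totally ordered set which satisfies the {\it seesaw inequality}: $\si(\be+\ga)$ lies weakly between $\si(\be)$ and $\si(\ga)$. It is a {\it stability condition} if $\si(\be+\ga)$ lies strictly between them whenever they differ. We say $\htau$ {\it dominates} $\si$ if $\si(\be)\le\si(\ga)$ implies $\htau(\be)\le\htau(\ga)$. Equivalently, each strict inequality for $\htau$ also holds for $\si$.

Call $\si(X)=\si([X])$ the {\it value} of $X\ne0$. Then $X$ is $\si$-{\it semistable} if $\si(A)\le\si(X/A)$ for all $0\ne A\subsetneq X$. As in \cite[\S3.4]{J4}, the $\si$-semistable objects of class $\al$ are taken to form a locally constructible set, with class $\bde^\al(\si)$. Put $\bde^\ka(\si)=\bde^{\ka_1}(\si)*\cdots*\bde^{\ka_n}(\si)$ and $\bde(K,\tl,\mu,\si)=q^*\bigotimes_k\bde^{\mu(k)}(\si)$.

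A word $\ka$ {\it occurs over $Z$ for $\si$} if some object of $Z$ has a filtration of type $\ka$ with $\si$-semistable factors. If it does not, $\bde^\ka(\si)$ vanishes over $Z$.
\end{dfn}

By the seesaw inequality, $X$ is semistable of value $t$ exactly when its nonzero subobjects have values $\le t$ and its nonzero quotients have values $\ge t$. Each of these two properties is preserved by extensions. Looking at images shows that $\Hom(X,Y)=0$ if $X,Y$ are semistable and $\si(X)>\si(Y)$. If $\htau$ dominates $\si$, then $\si$-semistable objects are $\htau$-semistable.

\begin{dfn}
\label{hn}
A {\it Harder--Narasimhan} ({\it HN\/}) {\it filtration} is one whose factors are $\si$-semistable with strictly decreasing values. By the vanishing of $\Hom$, an object has at most one. We say $\si$ has the {\it HN property} if every nonzero object has one, and their types are finite in number on each constructible set.
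\end{dfn}

Following \cite[\S4]{J3}, call $\si$ {\it permissible} if the semistable objects of each class form a constructible set, and $\A$ is $\si$-{\it artinian}. The latter means there is no infinite chain $A_1\supsetneq A_2\supsetneq\cdots$ with $\si(A_{i+1})\ge\si(A_i/A_{i+1})$ for all $i$. For permissible $\si$ we use two facts from \cite[\S7--\S8]{J3}. Each $\al$ is a sum of classes of semistable objects of value $\si(\al)$ in only finitely many ways. Also, the first formula below, which defines $\bep^\al(\si)$, is inverted by the second:
\begin{equation}
\bep^\al(\si)=\sum_\ka\frac{(-1)^{n-1}}{n}\,\bde^\ka(\si),\qquad
\bde^\al(\si)=\sum_\ka\frac1{n!}\,\bep^\ka(\si).
\label{logexp}
\end{equation}
Here $\ka=(\ka_1,\ldots,\ka_n)$ runs over words of sum $\al$ on which $\si$ is constant, and $\bep^\ka=\bep^{\ka_1}*\cdots*\bep^{\ka_n}$. Note that $\bep^\al(\si)$ is supported on $\si$-semistable objects.

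\section{The transformation coefficients}
\label{s3}

\subsection{Definitions and main result}

\begin{dfn}
Let $\si,\ttau$ be weak stability conditions. A word $\ka$ of length $n$ has $n-1$ {\it cuts}, the $i$th lying between $\ka_i$ and $\ka_{i+1}$. This cut is a {\it descent\/} if $\si(\ka_i)>\si(\ka_{i+1})$, and an {\it ascent\/} otherwise. It is {\it destabilizing} if
$\ttau(\ka_1+\cdots+\ka_i)>\ttau(\ka_{i+1}+\cdots+\ka_n)$.
Let $d_i=1$ for a descent and $u_i=1$ for a destabilizing cut, both being $0$ otherwise. Define
\begin{equation*}
S(\ka,\si,\ttau)=\prod_{i=1}^{n-1}(d_i-u_i).
\end{equation*}
Thus $S\ne0$ if and only if {\it the ascents are exactly the destabilizing cuts}.

Write $\ka=\ka^1\cdots\ka^l$ for a division of $\ka$ into consecutive blocks, of lengths $n_1,\ldots,n_l$. For fixed $\tau,\ttau$ define
\begin{align}
W(\ka)&=\sum_{\substack{\ka=\ka^1\cdots\ka^l:\\ \tau\text{ constant on each }\ka^a}}
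\frac{S\bigl((|\ka^1|,\ldots,|\ka^l|),\tau,\ttau\bigr)}{n_1!\cdots n_l!},\notag\\
U(\ka,\tau,\ttau)&=\sum_{\substack{\ka=\ka^1\cdots\ka^l:\\ \ttau(|\ka^a|)=\ttau(|\ka|)\text{ for all }a}}
\frac{(-1)^{l-1}}{l}\,W(\ka^1)\cdots W(\ka^l).\label{Udef}
\end{align}
Then $S,U$ are the coefficients of \cite[\S4.1]{J4}.
\end{dfn}

Given $\htau$, call a word {\it level\/} if $\htau$ is constant on its letters.

\begin{thm}
\label{level}
If\/ $\htau$ dominates $\si$ and\/ $\ttau$, and\/ $S(\ka,\si,\ttau)\ne0$, then $\ka$ is level. In particular, $S(\ka,\ttau,\ttau)=0$ unless $\ka$ has a single letter.
\end{thm}

\subsection{Proof of Theorem \ref{level}}

Given $\al$, call $\be\in C(\A)$ {\it destabilizing} if $\al-\be\in C(\A)$ and $\ttau(\be)>\ttau(\al-\be)$.

\begin{lem}
\label{see}
Let\/ $\al=\be+\ga+\be'$ with\/ $\ga\in C(\A)$ and\/ $\be,\be'\in C(\A)\cup\{0\}$.
\begin{itemize}
\item[\rm(a)] If\/ $\ttau(\ga)>\ttau(\al)$, and\/ $\be$ is $0$ or destabilizing, then $\be+\ga$ is destabilizing.
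\item[\rm(b)] If\/ $\ttau(\ga)<\ttau(\al)$, and\/ $\be+\ga$ is $\al$ or destabilizing, then $\be$ is destabilizing.
\end{itemize}
\end{lem}

\begin{proof}
In (a) put $r=\ttau(\ga+\be')$. Then $r\le\ttau(\al)<\ttau(\ga)$, so $\be'\ne0$ and $\ttau(\be')\le r$. Both $\ga$ and $\be$, if nonzero, have values above $r$, and hence so does $\be+\ga$. Reversing the order and exchanging $\be,\be'$ gives (b).
\end{proof}

Let $S(\ka,\si,\ttau)\ne0$ and $\al=|\ka|$. Suppose some letter has $\htau(\ka_i)>\htau(\al)$, and take a maximal run of consecutive such letters. Its sum $\ga$ has $\htau(\ga)>\htau(\al)$, so $\ttau(\ga)>\ttau(\al)$. The cut before the run, if there is one, is an ascent and so is destabilizing. By (a) there is a cut after the run, and it is destabilizing. But it is a descent, a contradiction. Part (b) excludes letters with $\htau(\ka_i)<\htau(\al)$ in the same way, reading from the right.

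For the last claim take $\si=\htau=\ttau$. In a level word every cut is then an ascent and none is destabilizing, so $S\ne0$ forces $n=1$. \qed

\section{The transformation laws}
\label{s4}

\subsection{Definitions and main results}

\begin{dfn}
The change from $\si$ to $\ttau$ is {\it locally finite} if, for each constructible $Z$, only finitely many words $\ka$ with $S(\ka,\si,\ttau)\ne0$ occur over $Z$ for $\si$. It is {\it globally finite} if the same is true for each $Z=\fM^\al(\K)$.
\end{dfn}

The next theorem is \cite[Th.~5.2]{J4}, with the two corrections mentioned above.

\begin{thm}
\label{main}
Let Assumption \ref{ass} hold, and let\/ $\tau,\ttau$ be weak stability conditions with the HN property. Suppose a weak stability condition $\htau$ dominates both, and the change from $\htau$ to $\ttau$ is locally finite.

{\rm(a)} The change from $\tau$ to $\ttau$ is locally finite, and for all\/ $\al$ and\/ $(K,\tl,\mu)$ the following hold as convergent sums:
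\begin{align}
\bde^\al(\ttau)&=\sum_{|\ka|=\al}S(\ka,\tau,\ttau)\,\bde^\ka(\tau),\label{eS}\\
\bde(K,\tl,\mu,\ttau)&=\sum_{(\ka^k):\,|\ka^k|=\mu(k)}\Bigl(\prod_{k\in K}S(\ka^k,\tau,\ttau)\Bigr)\,Q_*\bde(I,\preceq,\ka,\tau).\label{eT}
\end{align}

{\rm(b)} If\/ $\tau,\ttau$ are permissible then
\begin{equation}
\bep^\al(\ttau)=\sum_{|\ka|=\al}U(\ka,\tau,\ttau)\,\bep^\ka(\tau),
\label{eU}
\end{equation}
when $U$ is expanded by \eqref{Udef} and terms with the same $(|\ka^1|,\ldots,|\ka^l|)$ are added first. It holds as a convergent sum under the following condition, which is automatic if\/ $\ttau$ is a stability condition:
\begin{itemize}
\item[$(*)$] over each constructible set, only finitely many words on which $\ttau$ is constant occur for $\htau$.
\end{itemize}

{\rm(c)} If the change from $\tau$ to $\ttau$ is globally finite, then \eqref{eS}, \eqref{eT} and, for permissible $\tau,\ttau$, also \eqref{eU} hold with finitely many nonzero terms.

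When $\operatorname{char}\K=0$, all this is also true for locally constructible functions.
\end{thm}

Proposition \ref{drop} shows that the HN property need only be assumed for $\tau$. The families $(\ka^k)$ in \eqref{eT} are the isomorphism classes of Joyce's `dominant' data. These have no automorphisms, so \eqref{eT} is his sum over labelled data with weight $1/|I|!$, and the product is his coefficient $T$.

Condition $(*)$ is trivial for quivers. For Gieseker or slope stability of sheaves, with $\htau$ given by dimension of support, it follows from Grothendieck's lemma \cite[Lem.~1.7.9]{HL}: in a bounded family of $d$-dimensional sheaves, the pure $d$-dimensional quotients with slope bounded above form a bounded family.

Part (a) of our second theorem is \cite[Th.~5.4]{J4}. It makes \eqref{eU} an identity in a Lie algebra. Part (b) is needed only for \eqref{eU} in Theorem \ref{main}(c).

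\begin{thm}
\label{lie}
Let\/ $\tau,\ttau$ be any weak stability conditions.

{\rm(a)} For a word\/ $\ka$ of length $n$, the sum of\/ $U((\ka_{i_1},\ldots,\ka_{i_n}),\tau,\ttau)\,x_{i_1}\cdots x_{i_n}$ over all orderings $i_1,\ldots,i_n$ of\/ $1,\ldots,n$ is a Lie polynomial in $x_1,\ldots,x_n$.

{\rm(b)} If\/ $\ttau(|\ka^1|)=\cdots=\ttau(|\ka^l|)$, then $W(\ka^1)\cdots W(\ka^l)$ is the sum of\/ $W(\ka')$ over the shuffles $\ka'$ of\/ $\ka^1,\ldots,\ka^l$, counted with multiplicity.
\end{thm}

\subsection{The Harder--Narasimhan identity}

Like every proof of \eqref{eS}, ours starts from the following well-known identity; compare \cite[\S4]{Re} and \cite[\S5.2]{J4}. We include the details needed for stack functions in positive characteristic.

\begin{prop}
\label{HNid}
Let\/ $\htau$ dominate $\si$. Suppose the $\htau$-semistable objects have $\si$-HN filtrations, of finitely many types on each constructible set. Then
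\begin{equation}
\bde^\be(\htau)=\sum_{\substack{\ka\text{ \rm level},\ |\ka|=\be,\\ \si(\ka_1)>\cdots>\si(\ka_n)}}\bde^\ka(\si).
\label{eHN}
\end{equation}
\end{prop}

\begin{proof}
If $X$ is $\htau$-semistable with $\si$-HN type $\ka$, then $\htau(X)\ge\htau(\ka_1)\ge\cdots\ge\htau(\ka_n)\ge\htau(X)$, so $\ka$ is level. Conversely, an object of level HN type is an iterated extension of $\htau$-semistables of one value, so is $\htau$-semistable. Thus $p$ is a bijection from the filtrations counted on the right to the objects counted on the left. Over a finite type open $\fG\subseteq\fM$ these filtrations fall into finitely many locally closed substacks $\fS\subseteq\fM(\ka)$. It remains to show that $[\fS\to\fG]=\bde_{p(\fS(\K))}$.

Let $E,F$ be families over a finite type scheme $B$, with $\Hom(E_b,F_b)=0$ for all $b\in B(\K)$. We claim $\Hom(E,F)=0$. The functor of homomorphisms $E\to F$ is a retract of $\Aut(E\oplus F)$ via $f\mapsto1+f$, so it is an algebraic space $H$ of finite type over $B$. Each $H_b$ is a retract of a reduced scheme and has one point, so is $\operatorname{Spec}\K$. Hence $H\to B$ is unramified and its zero section is a surjective open immersion, proving the claim.

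If $(A_i),(A'_i)$ are filtrations in $\fS$ of one family $E$, the claim shows that $A_i\to E/A_i'$ and $A_i'\to E/A_i$ vanish. So the filtrations agree, and $\fS\to\fG$ is a monomorphism. By generic flatness it is flat over each stratum of some finite stratification of $\fG$. A flat monomorphism of finite presentation is an open immersion \cite[17.9.1]{EGA}, and the result follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}(a)}
\label{s43}

Fix $\al$. Let $\Lambda$ be the set of level words $\la=(\la_1,\ldots,\la_m)$ of sum $\al$ in which every cut is destabilizing. These have $S(\la,\htau,\ttau)=(-1)^{m-1}$, so by hypothesis the sum
\begin{equation*}
D=\sum_{\la\in\Lambda}(-1)^{m-1}\,\bde^{\la_1}(\htau)*\cdots*\bde^{\la_m}(\htau)
\end{equation*}
converges. Let $\si$ be either $\tau$ or $\ttau$, and expand each factor by \eqref{eHN}. We obtain one term $(-1)^{|J|}\bde^\ka(\si)$ for each level word $\ka$ of sum $\al$ and each set $J$ of its cuts such that
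\begin{center}
the cuts in $J$ are destabilizing, and the other cuts are descents.
\end{center}
Here $J$ divides $\ka$ into blocks, whose sums are the letters of $\la$.

Suppose $\ka$ occurs for $\si$ over a constructible set $Z$. Then $\la$ occurs over $Z$ for $\htau$, which leaves finitely many $\la$. The blocks of $\ka$ are HN types of $\htau$-semistable objects in the set $Z_\la$ of Remark \ref{factors}, which leaves finitely many pairs $(\ka,J)$. So we may collect terms. The coefficient of $\bde^\ka(\si)$ for level $\ka$ is
\begin{equation}
\sum_{J\subseteq\{1,\ldots,n-1\}}\ \prod_{i\in J}(-u_i)\prod_{i\notin J}d_i
=\prod_{i=1}^{n-1}(d_i-u_i)=S(\ka,\si,\ttau).
\label{expand}
\end{equation}
By Theorem \ref{level}, $S$ vanishes on all other words. Therefore
\begin{equation*}
D=\sum_{|\ka|=\al}S(\ka,\si,\ttau)\,\bde^\ka(\si).
\end{equation*}
For $\si=\ttau$ this says $D=\bde^\al(\ttau)$, by Theorem \ref{level} again. For $\si=\tau$ it is then \eqref{eS}. Every $\ka$ with $S\ne0$ belongs to some pair $(\ka,J)$, and $Z$ meets finitely many $\fM^\al$, so we have also proved local finiteness.

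For \eqref{eT}, take the tensor product of the identities \eqref{eS} for $\al=\mu(k)$, $k\in K$, and apply $q^*$. Base change in \eqref{cart} gives $q^*\bigotimes_k\bde^{\ka^k}(\tau)=Q_*\bde(I,\preceq,\ka,\tau)$. The sum converges because $q$ takes constructible sets to constructible sets. \qed

\subsection{Proof of Theorem \ref{lie}}

We use ordered factorization, as in Kontsevich and Soibelman \cite[\S2]{KS}, and grouplike series, as in Bridgeland and Toledano Laredo \cite{BT}. Fix $\ka$, taking $\ka=\ka^1\cdots\ka^l$ for (b). Grade $R=\Q\langle\!\langle x_1,\ldots,x_n\rangle\!\rangle$ by $\N^n$, and pull $\tau,\ttau$ back to $\N^n\setminus\{0\}$ by sending the degree of $x_i$ to $\ka_i$.

In $R$, or in $R\hat\otimes R$ graded by total degree, a series $g$ with constant term $1$ is uniquely a product $\prod_tg_t$, in decreasing order of $t$, where $g_t-1$ involves only degrees $\be$ with $\ttau(\be)=t$. Indeed, the equation in degree $\be$ determines the degree $\be$ part of $g_{\ttau(\be)}$ from parts of lower degree. Apply this to
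\begin{equation*}
g=\prod_{s\text{ decreasing}}\exp\Bigl(\,\sum_{i:\,\tau(\ka_i)=s}x_i\Bigr).
\end{equation*}
Written out degree by degree, the two factorizations of $g$ are identities of the form \eqref{eHN} for $\si=\tau,\ttau$, with $\htau$ constant. The proof of \eqref{eS} therefore applies, with all sums finite. It shows that a monomial $x_{i_1}\cdots x_{i_m}$ whose degree has $\ttau$-value $t$ has coefficient $W(\ka_{i_1},\ldots,\ka_{i_m})$ in $g_t$. By \eqref{Udef}, its coefficient in $\log g_t$ is the corresponding $U$.

Let $\Delta$ be the coproduct making each $x_i$ primitive. Then $\Delta g=g\otimes g$, so $\prod_t\Delta g_t=\prod_t(g_t\otimes g_t)$, and uniqueness gives $\Delta g_t=g_t\otimes g_t$. By the theorem of Friedrichs and Ree \cite[Th.~3.2]{Reu}, the logarithm of such a series is a Lie series, and its coefficients are multiplicative for the shuffle product. This gives (a) and (b). \qed

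\subsection{Proof of Theorem \ref{main}(b),(c)}

Substitute the second formula of \eqref{logexp} in \eqref{eS}. Each word is replaced by finitely many nonzero terms, which vanish over $Z$ unless that word occurs over $Z$ for $\tau$. So $\bde^\be(\ttau)=\sum_{|\ka|=\be}W(\ka)\bep^\ka(\tau)$, a convergent sum. The first formula of \eqref{logexp} now gives
\begin{equation}
\bep^\al(\ttau)=\sum_\mu\frac{(-1)^{l-1}}{l}\sum_{(\ka^a):\,|\ka^a|=\mu_a}
W(\ka^1)\cdots W(\ka^l)\,\bep^{\ka^1\cdots\ka^l}(\tau),
\label{iter}
\end{equation}
where $\mu=(\mu_1,\ldots,\mu_l)$ runs over words of sum $\al$ on which $\ttau$ is constant. Each inner sum converges, and all but finitely many have sum zero. This is the first claim of (b).

If a term of \eqref{iter} is nonzero over $Z$, then each $\ka^a$ is level by Theorem \ref{level}, so $\mu$ occurs over $Z$ for $\htau$. Under $(*)$ there are thus finitely many such terms, and collecting them gives \eqref{eU} as a convergent sum.

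Next let $\ttau$ be a stability condition. To prove $(*)$ we may take $Z\subseteq\fM^\al(\K)$. Let $\B$ consist of the $\htau$-semistable objects of value $\htau(\al)$. Each proper step $A\subset X$ of a filtration in $(*)$ has $A,X/A\in\B$ and $\ttau(A)=\ttau(X/A)=\ttau(\al)$. Suppose some $Y\in\B$ has $\ttau(Y)\ne\ttau(\al)$. Then $A\oplus Y$ or $A$ destabilizes $X\oplus Y$, with subobject and quotient in $\B$. The objects $X\oplus Y$ lie in a constructible set, so local finiteness from $\htau$ to $\ttau$ leaves finitely many classes $[A]$, and hence finitely many words. If there is no such $Y$, every object of $\B$ is $\ttau$-semistable, since its $\ttau$-HN factors lie in $\B$. Then $(*)$ follows from permissibility. This proves (b).

In (c), the claims about \eqref{eS} and \eqref{eT} hold by definition. For \eqref{eU}, let $\ka=\ka^1\cdots\ka^l$ give a nonzero term in \eqref{iter}. By Theorem \ref{lie}(b) some rearrangement $\ka'$ of $\ka$ has $W(\ka')\ne0$. So $\ka'$ divides into $\tau$-constant blocks whose sums form a word $\la$ with $S(\la,\tau,\ttau)\ne0$. The letters of $\ka$ are classes of $\tau$-semistable objects, and their direct sum shows that $\la$ occurs over $\fM^\al(\K)$ for $\tau$. Global finiteness leaves finitely many $\la$, and permissibility then leaves finitely many $\ka'$. Hence \eqref{iter} has finitely many nonzero terms, and we may collect them.

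Finally, applying $\pi^{\rm stk}$ gives all the statements for functions. \qed

\section{Remarks on the hypotheses}
\label{s5}

\subsection{The HN property}

The statement of \cite[Th.~5.2]{J4} does not mention the HN property, but its proof uses both halves of Definition \ref{hn}, for $\tau$ and for $\ttau$. For $\tau$ this cannot be avoided. Take $\ttau=\htau$ constant, so that the other hypotheses hold. Then $S(\ka,\tau,\ttau)$ is $1$ if $\tau$ strictly decreases along $\ka$, and $0$ otherwise. So \eqref{eS} implies that HN filtrations exist, and local finiteness says that their types are finite in number on constructible sets. The property can fail: on $\coh(\mathbb P^1)$ let $\tau$ be minus the slope. Then no sheaf of positive rank is semistable, and \eqref{eS} is false at $\cO$.

In practice the property is standard. The filtrations exist if $\A$ is $\tau$-artinian, by \cite[Th.~4.4]{J3}, which follows Rudakov \cite{Ru}. Finiteness of types is trivial for quivers and classical for sheaves \cite[\S2.3]{HL}. It is automatic when $\K$ is uncountable and $K(\A)$ is countable, as a constructible set then has no countably infinite partition into nonempty constructible sets.

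For $\ttau$ no hypothesis is needed.

\begin{prop}
\label{drop}
Theorem \ref{main} remains true without the HN property for $\ttau$.
\end{prop}

\begin{proof}
We used only the hypothesis of Proposition \ref{HNid} for $\si=\ttau$. The $\ttau$-HN type of a $\htau$-semistable object is level and all its cuts are destabilizing, so finiteness of types follows from local finiteness. It remains to prove existence. Let $\B$ consist of $0$ and the $\htau$-semistables of value $h$. For $0\ne X\in\B$, call $A\subseteq X$ {\it strict\/} if $A,X/A\in\B$. As $\B$ is closed under extensions, strictness is transitive and passes to preimages from quotients by strict subobjects.

If some $A\subset X$ is destabilizing, then some strict subobject is. To see this, remove from $A$ its final $\tau$-HN factors with $\htau<h$, and then add the initial $\tau$-HN factors of $X/A$ with $\htau>h$. By Lemma \ref{see} the result still destabilizes, and it is strict by the description of semistability in \S\ref{s22}.

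From now on values and semistability refer to $\ttau$. By local finiteness the strict destabilizing subobjects of $X$ have finitely many classes. So the nonzero strict subobjects have a greatest value $s=s(X)$. Among those of value $s$ which destabilize or equal $X$, choose a minimal one, $A$. It is semistable. Otherwise a strict $A'$ destabilizing $A$ would have value $s$, while $A/A'$ and $X/A$, if nonzero, have values below $s$, so $A'$ would destabilize $X$.

Since $\A$ is noetherian, we can now choose a maximal strict semistable $M\subseteq X$ of value $s$. If $M\ne X$ then $s(X/M)<s$. Otherwise $X/M$ has a strict semistable subobject $M'/M$ of value $\ge s$. All nonzero quotients of $M'$ then have values $\ge s$, and all nonzero strict subobjects have values $\le s$. So $M'$ is semistable of value $s$, contrary to maximality. Repeating with $X/M$ builds an HN filtration, and the process stops as $\A$ is noetherian.
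\end{proof}

\subsection{Convergence of \eqref{eU}}

In \cite[Th.~5.2]{J4}, equation \eqref{eU} is said to converge without any condition such as $(*)$. The difficulty is that infinitely many inner sums in \eqref{iter} may vanish only through cancellation. This does happen.

\begin{ex}
Let $\A=\coh(\mathbb P^1\amalg\{y\}\amalg\{z\})$, with objects $(E,V_y,V_z)$ and $K(\A)=\mathbb Z^4$. Put $V=V_y\oplus V_z$, and let $\slope(E)\in\Q\cup\{+\infty\}$ be the slope. Take $\htau$ constant, and
\begin{equation*}
\tau=\begin{cases}\slope(E),&E\ne0,\\ +\infty,&E=0,\ V_z\ne0,\\ -\infty,&E=0,\ V_z=0,\end{cases}
\qquad
\ttau=\begin{cases}\slope(E),&V=0,\\ 0,&V\ne0.\end{cases}
\end{equation*}
These are weak stability conditions, since the value on a sum either comes from the seesaw inequality for $\slope$ or equals the value on a summand. In a semistable object $E$ is zero or slope semistable. In an infinite strictly descending chain the terms have finite values, and the quotients eventually have value $+\infty$. So $\tau,\ttau$ are permissible, and they inherit the HN property from $\slope$.

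A destabilizing subobject $(E',V')$ has $\slope(E')>\slope(E)$ if $V=0$. If $V\ne0$, then either $V'=0$ and $\slope(E')>0$, or $V'=V$ and $\slope(E/E')<0$. In a bounded family this leaves finitely many classes, so the change from $\htau$ to $\ttau$ is locally finite.

For $n\ge1$ let $\ka=([\cO(-n)],[\cO_y],[\cO_z],[\cO(n)])$. Only two divisions enter \eqref{Udef}. The trivial one contributes $0$, as the middle cut is an ascent and is not destabilizing. The division at the middle cut has $W=1$ on both halves. Hence $U(\ka,\tau,\ttau)=-\frac12$. Also $\bep^\ka(\tau)=\bde^\ka(\tau)$, and this is nonzero at $(\cO^2,\K,\K)$ because of the exact sequence $0\to\cO(-n)\to\cO^2\to\cO(n)\to0$. So \eqref{eU} has infinitely many nonzero terms at one point.
\end{ex}

We do not know whether \eqref{eU} holds as a convergent sum whenever its right side happens to converge.

\end{document}
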